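\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ee}{$e^+e^-$}
\newcommand{\ahad}{a_\mu^{\rm had,LO}}
\newcommand{\Abs}{\mathrm{Abs}\,}
\newcommand{\Rea}{\mathrm{Re}\,}
\begin{document}

\begin{center}
{\Large\bf Relating \boldmath$\tau$ and \ee\ Spectral Functions
without an Inverse Problem: Euclidean Isospin-Breaking
Corrections for the Muon Magnetic Anomaly}\\[0.5cm]
Claude. Autonomous unpublished manuscript\\[0.7cm]
{\bf Abstract}
\end{center}
{\small
Hadronic $\tau$ decays measure the isovector vacuum polarization entering the
muon anomaly $a_\mu$, up to isospin-breaking corrections which dominate the
error of the method. One correction, photon exchange between the $\tau$ and the
hadrons, has so far been accessible to first-principles calculation only through
an inverse Laplace transform. We show that no inversion is needed. At fixed
neutrino direction this term obeys a dispersion relation, without left-hand cut,
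in the squared mass $s$ of the hadrons and photons. Its discontinuity is the
correction to the $\tau$ spectrum. Its values $N(s)$ at $s\le0$ are exponentially
convergent integrals of a Euclidean QCD three-point function with an explicit
kernel. To first order in $\alpha$ and $m_d-m_u$, the hadronic part of the
difference between the $\tau$ and \ee\ dispersion integrals is
\[
\Delta_E=\alpha^2m_\mu^2\int_0^1\! dz\,z^2\,
\big(D+2\,\Rea N\big)\Big[-\frac{m_\tau^2}{2},\,0,\,-\frac{m_\mu^2z^2}{1-z}\Big]~,
\]
where $D$ is a difference of Euclidean two-point functions and the bracket denotes
a second divided difference. The derivation uses causality and standard
power counting, and no model of the hadrons. We treat the radiation from the $\tau$,
the selection of vector events and the region above $m_\tau$ separately. A new
numerical value of $a_\mu$ requires a lattice evaluation of $D$ and $N$ and is not
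given here.}

\tableofcontents

\section{Introduction}

The anomalous magnetic moment of the muon is now measured with an error of
$1.5~10^{-10}$~\cite{exp}. The Standard Model prediction is less precise, mainly
because of the lowest-order hadronic vacuum polarization $\ahad$. This term can be
obtained from \ee\ annihilation, from lattice QCD or, for its dominant isovector
part, from $\tau$ decays~\cite{adh}. Davier, Eidelman, H\"ocker and
Zhang~\cite{dehz} compared the two experimental sources and found
\begin{equation}
\ahad=(684.7\pm7.0)~10^{-10}\ \ [e^+e^-]~,\qquad
\ahad=(709.0\pm5.9)~10^{-10}\ \ [\tau]~.
\end{equation}
The second value includes an isospin-breaking correction of
$(-13.8\pm2.4)~10^{-10}$ in the two-pion channel, based on a chiral
model~\cite{cen}.

The comparison is still unsettled. The \ee\ measurements of the two-pion channel
disagree among themselves~\cite{wp}. The 2025 White Paper therefore adopts the
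lattice average, $(713.2\pm6.1)~10^{-10}$. It quotes a $\tau$-based value of
$(704.5\pm6.2)~10^{-10}$, with an error dominated by isospin breaking.

Two routes to these corrections are being pursued. The first is exclusive. It has
produced a dispersive treatment of the radiative corrections to
$\tau\to\nu_\tau\pi\pi^0$~\cite{cchh}, their short-distance matching~\cite{chv},
and new estimates of the difference between the neutral and charged form
factors~\cite{dmz,blr}. It relies on a choice of intermediate states or of a
resonance line shape. The second route is inclusive and aims at a calculation in
lattice QCD. Bruno {\it et al.}~\cite{bruno18,bruno26} divide the corrections into
three infrared-safe classes. They obtain the radiation from the $\tau$
analytically and formulate the purely hadronic class in Euclidean space. For the
third, non-factorizable class they find that the continuation to Minkowski space
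is a serious obstacle, and suggest that dispersive input may be needed. Di Carlo
{\it et al.}~\cite{dicarlo} treat this class by spectral reconstruction~\cite{hlt}
and list it among the main open steps.

In this paper we remove the obstacle for $\ahad$. There are three steps:
\begin{itemize}
\item the non-factorizable correction to the spectrum is shown to be the
discontinuity of an analytic function of one variable;
\item at spacelike values of this variable, the function is expressed directly
through a Euclidean correlator;
\item a subtraction at $s=-m_\tau^2/2$ removes the kinematic factor of the decay,
so that exactly the muon kernel is recovered.
\end{itemize}
The tools are classical. The first step adapts the causality argument of
Gell-Mann, Goldberger and Thirring for a massless projectile~\cite{ggt}. The second
is the continuation below threshold used by Ji and Jung~\cite{jj}. Hashimoto
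\cite{hashimoto} compared inclusive decays with Euclidean amplitudes by
dispersion relations at fixed three-momentum. The point here is to disperse along
a lightlike line instead. On that line the spectral density is the measured one
throughout the decay region.

\medskip\noindent
{\bf Scope:} the results are exact to first order in $\alpha$ and $m_d-m_u$, and
nonperturbative in QCD, under the two standard assumptions stated in
Section~\ref{sec:disp}. They improve the theoretical basis of the $\tau$-based
evaluation. They do not by themselves reduce its present numerical error or explain
the disagreement with \ee\ data.

\section{Muon Magnetic Anomaly}

In terms of the bare cross-section ratio $R(s)$ one has~\cite{lpr}
\begin{equation}\label{eq:amu}
\ahad=\frac{\alpha^2}{3\pi^2}\int_{s_0}^\infty\frac{ds}{s}K(s)R(s)~,\qquad
K(s)=m_\mu^2\int_0^1\frac{z^2\,dz}{s+Q_z^2}~,\qquad
Q_z^2=\frac{m_\mu^2z^2}{1-z}~,
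\end{equation}
where $s_0\simeq m_\pi^2$ is the $\pi\gamma$ threshold. The second form of $K$
is what allows a lattice calculation at spacelike momenta~\cite{blum}.

We split the electromagnetic current into isovector and isoscalar parts,
$J_{\rm em}=J_1+J_0$, and define the one-photon-irreducible correlator
\begin{equation}
2i\int d^4x\,e^{iq\cdot x}\langle0|T\,J_1^\mu(x)J_1^\nu(0)|0\rangle
=(q^\mu q^\nu-g^{\mu\nu}q^2)\,\Pi_n(q^2)~,\qquad v_n=2\pi\,{\rm Im}\,\Pi_n~.
\end{equation}
Its contribution to $R$ is $3v_n$, so that
\begin{equation}\label{eq:split}
\ahad=a_\mu^{(0)}+\frac{\alpha^2}{\pi^2}\int_{s_0}^\infty\frac{ds}{s}K(s)\,v_n(s)~.
\end{equation}
The term $a_\mu^{(0)}$ collects the $J_0J_0$ and $J_0J_1$ correlators, which
contain the heavy flavours and $\rho$--$\omega$ mixing. It is not supplied by
$\tau$ decays. Our task is to relate $v_n$ to the $\tau$ spectrum.

\section{Isospin Breaking in the \boldmath$\tau$ Spectral Function}

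\subsection{\it The Photon-Inclusive Spectrum}

From now on $m\equiv m_\tau$. The weak interaction is
\begin{equation}
{\cal H}=\sqrt2\,G_FV_{ud}\,C_W\;\bar\nu_\tau\gamma_\nu P_L\tau\;J^\nu+{\rm h.c.}~,
\qquad J^\nu=V^\nu-A^\nu=\bar d\gamma^\nu(1-\gamma_5)u~,
\end{equation}
with $P_L=(1-\gamma_5)/2$. We use Feynman gauge and a Pauli--Villars photon of mass
$\Lambda$. For $\Lambda=M_W$ the coefficient is
$C_W=1+(\alpha/\pi)\ln(M_Z/M_W)$~\cite{sirlin,carrasco}. A small photon mass
$m_\gamma$ is kept at intermediate stages.

Let $p$ and $p_\nu$ be the $\tau$ and neutrino momenta, $q=p-p_\nu$ and $s=q^2$.
Thus $s$ is the squared mass of the hadrons {\it and} photons. For a given neutrino
direction we introduce a future-pointing vector $n$ with $n^2=0$ and
$p\cdot n=1/2$. Then
\begin{equation}\label{eq:line}
p_\nu=(m^2-s)\,n~,\qquad q(s)=p-(m^2-s)\,n~.
\end{equation}
As $s$ varies, $q(s)$ runs along a lightlike line, on which $n\cdot q=1/2$ and
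$p\cdot q=(m^2+s)/2$. The decay corresponds to $s_0<s<m^2$. The same line with
$s>m^2$ describes $\tau^-\bar\nu_\tau$ annihilation.

The lepton tensor $L_{\mu\nu}={\rm Tr}[\slashed p\gamma_\mu\slashed n\gamma_\nu P_L]$
satisfies
\begin{equation}\label{eq:L}
L_{\mu\nu}q^\mu q^\nu=m^2~,\qquad L_{\mu\nu}g^{\mu\nu}=-2~.
\end{equation}
Averaging over the $\tau$ spin and integrating over the neutrino direction gives
\begin{equation}\label{eq:rate}
\frac{d\Gamma}{ds}=\frac{G_F^2|V_{ud}|^2C_W^2}{16\pi^2m^3}\,(m^2-s)^2\,W(s)~,
\end{equation}
\begin{equation}\label{eq:W}
W(s)=\frac12\sum_{\rm spin}\sum_X(2\pi)^4\delta^4(q-p_X)\,
\overline{\langle X|J^\mu\tau|\tau\rangle}\,
\gamma_\mu\slashed n\gamma_\nu P_L\,\langle X|J^\nu\tau|\tau\rangle~.
\end{equation}
For the vector part of $W$, specified below, we write
\begin{equation}\label{eq:vtau}
W(s)=(m^2+2s)\,\frac{v_\tau(s)}{2\pi}~.
\end{equation}
In the isospin limit Eq.~(\ref{eq:L}) gives $v_\tau=v_n\equiv v_0$, and
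Eq.~(\ref{eq:rate}) reduces to the definition of the spectral function used in
Ref.~\cite{dehz}.

\subsection{\it The Three Classes of Corrections}

Following Refs.~\cite{bruno26,dicarlo}, we treat the photon couplings $e_\tau$ of
the $\tau$ and $e_h$ of the quarks as independent parameters. This gives
\begin{equation}
v_\tau=v_{\rm had}+v_{\rm NF}+v_{\rm lep}~.
\end{equation}
Each term is finite for $m_\gamma\to0$~\cite{bruno26}.
\begin{itemize}
\item The {\it hadronic} term has $e_\tau=0$ and a vector current in both
amplitudes. It contains the Born term, the pion mass difference and all differences
between the charged and neutral $\rho$. It follows from
\[
i\int d^4x\,e^{iq\cdot x}\langle0|T\,V^{\mu\dagger}(x)V^\nu(0)|0\rangle
=q^\mu q^\nu\,\Pi_1(s)-g^{\mu\nu}\,\Pi_2(s)~.
\]
By Eq.~(\ref{eq:L}), the function
\begin{equation}\label{eq:D}
D(s)=m^2\Pi_1(s)+2\Pi_2(s)-(m^2+2s)\,\Pi_n(s)
\end{equation}
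has the absorptive part $(m^2+2s)(v_{\rm had}-v_n)/2\pi$. The
K\"all\'en--Lehmann representation gives $D$ a twice-subtracted dispersion
relation. At $s\le0$ it is an ordinary Fourier transform of Euclidean correlators.
Isoscalar effects cancel in $D$, and terms linear in $m_d-m_u$ vanish by
$G$ parity. Only the photon coupled twice to $J_1$ remains~\cite{bruno18}.

\item The {\it non-factorizable} term is of order $e_\tau e_h$. It is the
interference of an amplitude in which no photon touches the $\tau$ with an amplitude
in which one does. We keep $V$ in the first amplitude and the full current $V-A$ in
the second, so that the axial $\gamma W$ box is included. Virtual exchange and
real-photon interference both belong to this term.

\item The {\it leptonic} term is of order $e_\tau^2$, with $V$ in both amplitudes.
It is given in Section~\ref{sec:lep}.
\end{itemize}
The relation of this definition to the events counted by an experiment is derived in
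Section~\ref{sec:select}.

\section{Photon Exchange between the \boldmath$\tau$ and the Hadrons}

The non-factorizable term depends on both $q^2$ and $p\cdot q$. A Euclidean
correlator at fixed three-momenta is the Laplace transform of a density along a
timelike line in $q$. The neutrino is on its mass shell only at isolated points of
that line, and extracting the density at such a point is an inverse problem. On
the line~(\ref{eq:line}) the neutrino is always on shell. We therefore look for a
dispersion relation on this line.

\subsection{\it The Dispersion Relation}\label{sec:disp}

Let $u_\tau$ be the spinor of the decaying $\tau$, and define
\begin{equation}
c(x)=\sum_{\rm spin}\bar u_\tau\gamma_\mu\slashed n\gamma_\nu P_L\,
\langle0|\big[V^{\mu\dagger}(x),\,(J^\nu\tau)(0)\big]|\tau(p)\rangle
\Big|_{e_\tau e_h}~,
\end{equation}
\begin{equation}
T_\pm(q)=\pm i\int d^4x\,e^{iq\cdot x}\,\theta(\pm x^0)\,c(x)~.
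\end{equation}
By locality, $c(x)$ vanishes at spacelike $x$. The Feynman-gauge and regulator
photons are local fields, and positivity of their metric is not needed below. We
make the two assumptions which underlie any forward dispersion relation.
\begin{itemize}
\item[(A)] The amplitudes exist on the physical line. Precisely, with
$\hat t=(1,{\bf0})$, the functions $T_\pm(q(s)\pm i\epsilon\hat t\,)$ converge as
tempered distributions in $s$ when $\epsilon\to0^+$. We call the limits $N_\pm(s)$.
\item[(B)] For real $s\to\pm\infty$, $N_\pm(s)=O(|s|^{1+\eta})$ for some
$0<\eta<1$. Since $N_\pm$ has mass dimension two, power counting gives $s$ times
logarithms.
\end{itemize}

{\it The absorptive part.} Inserting complete sets of states, we obtain
schematically
\begin{align}
\frac{T_+-T_-}{2i}={}&\frac12\sum_X(2\pi)^4\delta^4(q-p_X)\,
\langle0|V^\dagger|X\rangle\langle X|J\tau|\tau\rangle\nonumber\\
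&-\frac12\sum_Y(2\pi)^4\delta^4(p-q-p_Y)\,
\langle0|J\tau|Y\rangle\langle Y|V^\dagger|\tau\rangle~.\label{eq:states}
\end{align}
Every state $Y$ contains a $\tau$, so $p_Y^2\ge m^2$. On the line~(\ref{eq:line})
the delta function requires $p_Y=(m^2-s)n$, which is lightlike. The second sum
therefore vanishes in a neighbourhood of the whole line. Terms of the first sum in
which the incoming $\tau$ is a spectator vanish for the same reason: they would
require the lightlike momentum $q-p$ to produce a $\tau^+$ and hadrons.

In the remaining terms $X$ consists of hadrons and at most one photon, so they
vanish for $s<s_0$. At this order their first factor does not depend on $e_\tau$.
Comparison with Eq.~(\ref{eq:W}) shows that they are one of the two conjugate
interference terms. Writing $\Abs N=(N_+-N_-)/2i$, we have
\begin{equation}\label{eq:absN}
2\,\Rea\Abs N(s)=(m^2+2s)\,\frac{v_{\rm NF}(s)}{2\pi}~.
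\end{equation}
This equation also defines $v_{\rm NF}$ above $m^2$.

{\it Analyticity.} We use the following standard theorem~\cite{rs}. A tempered
distribution is supported in a closed convex cone if and only if its Fourier
transform is the boundary value of a function analytic in the dual tube, bounded by
a polynomial times an inverse power of the distance to the edge of the tube.

Hence $T_+(q)$ is analytic when ${\rm Im}\,q$ lies inside the forward cone. For
${\rm Im}\,s\ge0$ and fixed $\epsilon>0$,
\[
{\rm Im}\,\big(q(s)+i\epsilon\hat t\,\big)=({\rm Im}\,s)\,n+\epsilon\,\hat t
\]
stays inside the cone, at a distance from its edge that is bounded below by a
multiple of $\epsilon$. So $T_+(q(s)+i\epsilon\hat t\,)$ is analytic and
polynomially bounded in the upper half of the $s$ plane. It therefore has the form
$\int d\lambda\,e^{is\lambda}f_\epsilon(\lambda)$, with $f_\epsilon$ supported on
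$\lambda\ge0$. This support property survives the limit~(A). In the same way, the
transform of $N_-$ is supported on $\lambda\le0$.

By (B) the integral
\[
\tilde N(s)=\frac{s^2}{\pi}\int_{s_0}^\infty ds'\,\frac{\Abs N(s')}{s'^2(s'-s)}
\]
exists, and it has the same discontinuity as $N_\pm$. The distributions
$N_+(s)-\tilde N(s+i0)$ and $N_-(s)-\tilde N(s-i0)$ are thus equal. Their common
Fourier transform is supported on both half-lines, hence at $\lambda=0$, so they
are a polynomial. Both $N_\pm$ and $\tilde N$ are $O(|s|^{1+\eta})$ for
$s\to-\infty$, so the polynomial has degree at most one. It follows that $N_\pm$ are
the boundary values of a single function,
\begin{equation}\label{eq:disp}
N(s)=N(0)+sN'(0)+\frac{s^2}{\pi}\int_{s_0}^\infty ds'\,
\frac{\Abs N(s')}{s'^2(s'-s)}~.
\end{equation}
There is neither a left-hand cut nor an anomalous threshold.

\subsection{\it The Euclidean Representation}

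Take $s\le0$ and any Lorentz frame. At fixed ${\bf q}$, the states $X$ of
Eq.~(\ref{eq:states}) have energies
\begin{equation}\label{eq:gapX}
E_X\ge\sqrt{s_0+{\bf q}^2}>|{\bf q}|\ge q^0~.
\end{equation}
The states $Y$ have three-momentum ${\bf p}_\nu$, and
\begin{equation}\label{eq:gapY}
E_Y\ge\sqrt{m^2+{\bf p}_\nu^2}>|{\bf p}_\nu|=p^0-q^0~.
\end{equation}
In $T_\pm$ these states appear with the factors $1/(E_X-q^0)$ and
$1/(E_Y-p^0+q^0)$. Both denominators are positive, so the factors equal
\[
\int_0^\infty dt\,e^{(q^0-E_X)t}\qquad{\rm and}\qquad
\int_{-\infty}^0dt\,e^{(q^0+E_Y-p^0)t}~.
\]
Thus $N(s)$ is the integral of the time-ordered product over imaginary time.

We keep Minkowski indices and set $x^0=-it_x$. Then $d^4x_E=dt_x\,d^3x$,
$|x|^2=t_x^2+{\bf x}^2$ and $e^{iq\cdot x}=e^{q^0t_x-i{\bf q\cdot x}}$. With the
interaction $eA_\rho J^\rho_{\rm em}$, the term of order $e_\tau e_h$ is
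\begin{equation}\label{eq:factor}
\langle0|T\,V^{\mu\dagger}(x)(J^\nu\tau)(0)|\tau\rangle
=-e\int d^4y_E\;C^{\mu\rho\nu}(x,y)\,\psi_\rho(y)~.
\end{equation}
Here
\begin{equation}
C^{\mu\rho\nu}(x,y)=\langle0|T\,V^{\mu\dagger}(x)J^\rho_{\rm em}(y)J^\nu(0)|0\rangle
\end{equation}
is evaluated in isospin-symmetric QCD. By $G$ parity it equals
$\langle V^\dagger J_1V\rangle-\langle V^\dagger J_0A\rangle$.

The function $\psi_\rho(y)=\langle0|T\,A_\rho(y)\tau(0)|\tau\rangle$ is a
tree-level quantity, also used in Ref.~\cite{dicarlo}. For a photon of mass $M$ and
a lepton of charge $-e$, the Dirac equation gives
\begin{equation}\label{eq:psi}
\psi_\rho(y)=ie\int\frac{d^4k}{(2\pi)^4}\,e^{-ik\cdot y}\,
\frac{(2p_\rho-\slashed k\gamma_\rho)\,u_\tau}{(k^2-M^2)(k^2-2p\cdot k)}~.
\end{equation}
We combine the denominators with a parameter $\xi$, shift $k=l+\xi p$, and use
\[
\int\frac{d^4l}{(2\pi)^4}\,\frac{e^{-il\cdot y}}{(l^2-M_\xi^2)^2}
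=\frac{i}{8\pi^2}K_0(M_\xi|y|)~,\qquad M_\xi^2=\xi^2m^2+(1-\xi)M^2~,
\]
where $K_0$ is the modified Bessel function. The limit $m_\gamma\to0$ can now be
taken. After subtracting the regulator term,
$\psi_\rho=-(e/8\pi^2)(2p_\rho-i\slashed\partial\gamma_\rho)\,\varphi\,u_\tau$, with
\begin{equation}\label{eq:phi}
\varphi(y)=\int_0^1d\xi\;e^{-i\xi p\cdot y}
\Big[K_0\big(\xi m|y|\big)-K_0\big(|y|\sqrt{\xi^2m^2+(1-\xi)\Lambda^2}\big)\Big]~.
\end{equation}
We insert this in Eq.~(\ref{eq:factor}) and sum over the spin. The term with $m$ in
the spin sum has an odd number of Dirac matrices and drops out. For $s\le0$ we
obtain
\begin{equation}\label{eq:N}
N(s)=\frac{\alpha}{2\pi}\int d^4x_E\,d^4y_E\;e^{iq(s)\cdot x}\,
C^{\mu\rho\nu}(x,y)\,
{\rm Tr}\big[\slashed p\gamma_\mu\slashed n\gamma_\nu P_L
(2p_\rho-i\slashed\partial_y\gamma_\rho)\big]\varphi(y)~.
\end{equation}
The spatial integrals are to be done first.

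\subsection{\it Convergence}\label{sec:conv}

{\it Short distances.} When only two of the three points meet, the identity
operator does not contribute, since a single current has no vacuum expectation
value. The next term of the operator product expansion is an inverse cube of the
distance, which is integrable. When all three points meet, $C$ has dimension nine,
the integral is eight-dimensional, and $\varphi$ and its gradient are bounded. The
divergence is therefore a polynomial of first degree in $q$. With an
$O(4)$-invariant cutoff it is a polynomial of first degree in $s$. It affects only
the subtraction constants in Eq.~(\ref{eq:disp}), which will cancel.

{\it Long distances.} At fixed times the spatial integrals converge absolutely,
because QCD has a mass gap. After they are done, each interval between successive
vertices contributes $\exp[-(E-E_{\rm av})\Delta t]$. Here $E$ is the energy of the
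intermediate state and $E_{\rm av}$ is the energy component of the momentum
available to it. Table~\ref{tab:gaps} lists all cases. The differences are positive
and stay so for $m_\gamma\to0$. The only state without a gap is $\tau\gamma$, before
any current has acted, and its time integral has already been done in $\varphi$. The
remaining time integrals converge exponentially.

\begin{table}[t]
\centering
\begin{tabular}{llll}\hline
Interval & Available & State & Reason for\\
 & momentum & contains & the gap\\\hline
before $x$ and $0$, after $y$ & $p$ & $\tau$, hadrons & mass $\ge m+m_\pi$\\
after $x$, before $0$ & $p_\nu$ & $\tau$ & Eq.~(\ref{eq:gapY})\\
after $0$, before $x$ & $q$ & hadrons & Eq.~(\ref{eq:gapX})\\
after $x$ and $0$, before $y$ & $0$ & hadrons & mass $\ge m_\pi$\\\hline
\end{tabular}
\caption{\it Intermediate states in Eq.~(\ref{eq:N}) for $s\le0$.}
\label{tab:gaps}
\end{table}

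{\it Choice of frame.} The value of $N$ is the same in every frame, but the size of
the kernel is not. From $K_0(z)\le\sqrt{\pi/2z}\,e^{-z}$ it follows that
\begin{equation}
|\varphi(y)|\le\sqrt{\frac{2\pi}{m|y|}}\;e^{(p^0-m)\max(0,-t_y)}~,
\end{equation}
and the gradient obeys a bound with the same exponential. For $s=-Q^2$ we choose
the frame where ${\bf p}$ and ${\bf n}$ lie along one axis and $p_\nu^0=m$. Taking
this axis along ${\bf n}$, one has $p^0-p^3=(m^2+Q^2)/2m$, and hence
\begin{equation}\label{eq:kappa}
q^0=p^0-m=\kappa~,\qquad\kappa=\frac{(m^2-Q^2)^2}{4m(m^2+Q^2)}~.
\end{equation}
Let $d$ be the largest distance between the points $0$, $x$ and $y$. Since
$t_x+\max(0,-t_y)\le d$, the whole kernel grows at most like $e^{\kappa d}$.

For $Q^2\le3m^2$, which covers Eq.~(\ref{eq:amu}) except for $1-z<1.2~10^{-3}$, one
has $\kappa\le m/4=444$~MeV. At $Q^2=0$ the gap~(\ref{eq:gapX}) is 80~MeV for the
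two-pion threshold and 450~MeV at the $\rho$ mass.

By placing the time axis along the longest side of the triangle, one sees that $C$
falls like $e^{-2m_\pi d}$ in its vector part and like $e^{-m_\pi d}$ in its axial
part, up to powers. The order of integration is thus irrelevant when $\kappa$ is
below these rates. This holds for $0.48<Q^2<7.8$~GeV$^2$ in the vector part and for
$1.2<Q^2<6.2$~GeV$^2$ in the axial part.

\section{The Integration Procedure}

\subsection{\it Removal of the Kinematic Factor}

The absorptive parts of $D$ and $N$ carry the factor $m^2+2s$ of
Eq.~(\ref{eq:vtau}), which is absent from the muon integral. Its zero lies at a
spacelike point, and we use that point for one of the two subtractions. Let
\begin{equation}
F(s)=D(s)+2\,\Rea N(s)\quad(s\le0)~,\qquad
\Delta v=v_{\rm had}+v_{\rm NF}-v_n~,
\end{equation}
and form the second divided difference
\begin{equation}
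F\Big[-\frac{m^2}{2},0,-Q^2\Big]=\frac{2F(0)}{m^2Q^2}
+\frac{2}{2Q^2-m^2}\left(\frac{F(-Q^2)}{Q^2}-\frac{2F(-m^2/2)}{m^2}\right).
\end{equation}
It is regular at $Q^2=0$ and $Q^2=m^2/2$, since $F$ is analytic there. It
annihilates polynomials of first degree, and it maps $1/(s'-s)$ to
$1/[(s'+m^2/2)\,s'\,(s'+Q^2)]$. Equations~(\ref{eq:D}), (\ref{eq:absN}) and
(\ref{eq:disp}) then give
\begin{equation}\label{eq:key}
F\Big[-\frac{m^2}{2},0,-Q^2\Big]
=\frac{1}{\pi^2}\int_{s_0}^\infty ds\,\frac{\Delta v(s)}{s(s+Q^2)}~.
\end{equation}
We set $Q^2=Q_z^2$ and integrate with $m_\mu^2z^2dz$. Assumption~(B) allows the two
integrals to be exchanged, since $K(s)\le m_\mu^2/3s$. The result is
\begin{equation}\label{eq:DeltaE}
\Delta_E\equiv\frac{\alpha^2}{\pi^2}\int_{s_0}^\infty\frac{ds}{s}K(s)\,\Delta v(s)
=\alpha^2m_\mu^2\int_0^1dz\,z^2\,F\Big[-\frac{m^2}{2},0,-Q_z^2\Big]~.
\end{equation}

\subsection{\it Window Observables}

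The same step applies to any kernel of the form
$K_w(s)=\int d\nu(Q^2)/(s+Q^2)$. The short-distance and intermediate
windows~\cite{bm,rbc} have
\[
K_w(s)=s^{3/2}\int_0^\infty dt\,g(t)\,e^{-\sqrt s\,t}~,
\]
where $g$ decays at large $t$ and is $O(t^4)$ at the origin. With
$\hat g(Q)=(2/\pi)\int_0^\infty dt\,g(t)\cos Qt$, this becomes
\begin{equation}
K_w(s)=\int_0^\infty dQ\,\hat g(Q)\,\frac{s^2}{s+Q^2}
=\int_0^\infty dQ\,\hat g(Q)\,\frac{Q^4}{s+Q^2}~.
\end{equation}
The last equality uses $\int dQ\,\hat g=g(0)=0$ and
$\int dQ\,Q^2\hat g=-g''(0)=0$. The correction to the window is therefore
$\alpha^2\int dQ\,Q^4\hat g(Q)\,F[-m^2/2,0,-Q^2]$. The long-distance window follows
by subtraction from the total.

\section{Specific Contributions}

\subsection{\it Radiation from the $\tau$}\label{sec:lep}

The leptonic term involves only $v_0$. Integrated forms are given in
Refs.~\cite{bruno26,dicarlo}, and we record it in our conventions. Summing over the
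polarizations of a photon emitted by the $\tau$ replaces $p$ in $L_{\mu\nu}$ by
$e^2r$, where
\[
r=\frac{(p\cdot k)\,k-m^2(p-k)}{(p\cdot k)^2}~.
\]
With the hadronic momentum $h=q-k$, one finds
\begin{equation}\label{eq:lep}
v_{\rm lep}(s)=\delta Z_\tau\,v_0(s)+\frac{e^2}{m^2+2s}
\int\!\frac{d^3k}{(2\pi)^32k^0}
\big[4(r\cdot h)(n\cdot h)+2h^2\,r\cdot n\big]v_0(h^2)~,
\end{equation}
\[
\delta Z_\tau=-\frac{\alpha}{4\pi}
\Big(\ln\frac{\Lambda^2}{m^2}+2\ln\frac{m_\gamma^2}{m^2}+\frac92\Big)~.
\]
The logarithm of $m_\gamma$ cancels between the two terms. To this order $v_0$ can be
replaced by the measured $v_\tau$.

\subsection{\it Selection of Vector Events}\label{sec:select}

Experiments identify the vector channel by the $G$ parity of the final hadrons. We
let $G$ act on hadrons only. Then $V$ and $J_1$ are even, while $A$, $J_0$ and the
term with $m_d-m_u$ are odd. A photon coupled to the $\tau$ or to $J_1$ thus never
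changes $G$. Moreover, $V$--$A$ interference at $e_\tau=0$ vanishes after the sum
over states of given $G$, because no rank-two pseudotensor can be built from $q$
alone.

Consider first final states without a photon. For $G=+$ the Born amplitude is
purely vector. It interferes with all corrections to $V$ and with the axial box,
and these are exactly the terms kept in $v_\tau$. For $G=-$ there is no vector Born
amplitude and no contribution to $v_\tau$.

For final states with a photon, let $M_V^i$ and $M_A^i$ be the amplitudes for
emission from $i=\tau$, $J_1$ or $J_0$. The amplitude for $G=+$ is
$M_V^\tau+M_V^1+M_A^0$, and that for $G=-$ is $M_A^\tau+M_A^1+M_V^0$. Comparing their
squares with the terms kept in $v_\tau$, we obtain
\begin{align}
d\Gamma[v_\tau]=d\Gamma_{G=+}
&+\sum_{G=-}\big(|M_V^0|^2+2\,\Rea M_V^{0*}M_A^\tau\big)\nonumber\\
&-\sum_{G=+}\big(|M_A^0|^2+2\,\Rea M_A^{0*}M_V^\tau\big)~,\label{eq:select}
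\end{align}
where the sums include phase space. No virtual correction enters the difference.

Pions carry no isoscalar charge, so $M^0$ has no soft pole in pionic channels and the
two sums are infrared finite there. They describe radiative transitions such as
$\rho\to\pi\gamma$. The branching fraction of this decay, $4.5~10^{-4}$, corresponds
to about $0.2~10^{-10}$ in $a_\mu$. This indicates the scale and is not a bound.
Channels with kaon pairs need a separate assignment, as they do in the isospin
limit.

Published spectra are binned in the hadronic mass. Converting them to the variable
$s$ also involves only events with a real photon. Both steps belong to the extraction
of $v_\tau$ from the data.

\subsection{\it The Region above the $\tau$ Mass}

Equation~(\ref{eq:DeltaE}) extends over all $s$, while the data are used up to some
$s_1\le m^2$. The part to be restored is
\begin{equation}
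\Delta_>=\frac{\alpha^2}{\pi^2}\int_{s_1}^\infty\frac{ds}{s}K(s)\,\Delta v(s)~.
\end{equation}
A term of this kind already arises for the hadronic class~\cite{bruno26}. For
$s_1=m^2$ and $v_n\simeq0.55$, the inequality $K\le m_\mu^2/3s$ limits the whole
isovector integral over this region to about $35~10^{-10}$. Each unit of
$\alpha/\pi$ in $\Delta v/v_n$ therefore contributes $0.08~10^{-10}$. The region is
one where perturbative QCD is normally used, and the dominant part of $\Delta v$ there
is the known logarithm of $\Lambda$. A lattice treatment of the high-energy part is
studied in Ref.~\cite{blpw}.

\section{Comparison with Exact Results}

\subsection{\it A Solvable Example}

We drop spin, let $\Lambda\to\infty$, and replace $C$ by
$\delta^4(x-y)\,G_M(y)$, where $G_M$ is the propagator of a free scalar of mass $M$.
The analogue of Eq.~(\ref{eq:N}) is then a triangle graph,
\[
N_M(s)=\int d^4y_E\,e^{iq\cdot y}G_M(y)\varphi(y)
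=\frac12\int_0^1\!\!\int_0^1
\frac{dw\,d\lambda}{\lambda wm^2+(1-w)\big[M^2-(1-\lambda)s\big]}~.
\]
The denominator vanishes only for $s\ge M^2$. The imaginary part there is
$(\pi/2)\int_0^1dw/[wm^2+(1-w)s]$, so that
\begin{equation}\label{eq:toy}
N_M(s)=\frac12\int_{M^2}^\infty\frac{ds'}{s'-s}\,\frac{\ln(m^2/s')}{m^2-s'}~.
\end{equation}

The interference can also be computed directly from the real-emission process. In
the rest frame of $q$ the photon energy is $(s-M^2)/2\sqrt s$, and the $\tau$ has
energy $(m^2+s)/2\sqrt s$ and momentum $|m^2-s|/2\sqrt s$. Two-body phase space times
the angular average of the $\tau$ propagator is
\[
\Big(1-\frac{M^2}{s}\Big)\Big\langle\frac{1}{2p\cdot k}\Big\rangle
=\frac{\ln(m^2/s)}{m^2-s}~.
\]
This is the density in Eq.~(\ref{eq:toy}). It passes smoothly through the end point
of the decay, and there is no other cut.

\subsection{\it The Short-Distance Logarithm}

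At large $k$,
\[
\int d^4y\,e^{-ik\cdot y}\,T\,J^\rho_{\rm em}(y)J^\nu(0)\simeq
\frac{i}{k^2}\,\bar d\big(Q_u\gamma^\nu\slashed k\gamma^\rho
-Q_d\gamma^\rho\slashed k\gamma^\nu\big)(1-\gamma_5)u~.
\]
Contracted with Eq.~(\ref{eq:psi}), the two Dirac structures give 16 and 4 times the
Born structure. The amplitude is corrected by
$(\alpha/4\pi)(4Q_u-Q_d)\ln\Lambda^2$, so that
$v_{\rm NF}/v_0\simeq(3\alpha/2\pi)\ln\Lambda^2$. The hadronic and leptonic classes
each add $-(\alpha/4\pi)\ln\Lambda^2$. The sum is $(2\alpha/\pi)\ln\Lambda$, which
combines with $C_W^2$ into the known factor
$1+(2\alpha/\pi)\ln(M_Z/m)$~\cite{ms}. This checks the sign and normalization of the
kernel, including its axial part.

\section{Results}

We insert $v_n=v_\tau-v_{\rm lep}-\Delta v$ into Eq.~(\ref{eq:split}) below $s_1$ and
use Eq.~(\ref{eq:DeltaE}). Under assumptions (A) and (B), and to first order in
$\alpha$ and $m_d-m_u$,
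\begin{equation}\label{eq:result}
\boxed{\begin{aligned}
\ahad={}&a_\mu^{(0)}+\frac{\alpha^2}{\pi^2}\left[
\int_{s_0}^{s_1}\frac{ds}{s}K\,(v_\tau-v_{\rm lep})
+\int_{s_1}^\infty\frac{ds}{s}K\,v_n\right]-\Delta_E+\Delta_>~,\\[0.2cm]
\Delta_E={}&\alpha^2m_\mu^2\int_0^1dz\,z^2\,
\big(D+2\,\Rea N\big)\Big[-\frac{m_\tau^2}{2},\,0,\,-\frac{m_\mu^2z^2}{1-z}\Big]~.
\end{aligned}}
\end{equation}
The functions $D$, $N$ and $v_{\rm lep}$ are given by Eqs.~(\ref{eq:D}),
(\ref{eq:N}) and (\ref{eq:lep}). Table~\ref{tab:summary} shows how each term is
determined. The dependence on $\Lambda$ cancels against that of $C_W$ in the
definition of $v_\tau$.

\begin{table}[h]
\centering
\begin{tabular}{lll}\hline
Contribution & Term & Determined from\\\hline
$\tau$ spectrum & $v_\tau$ & data, with Eq.~(\ref{eq:select})\\
Radiation from the $\tau$ & $v_{\rm lep}$ & data, with Eq.~(\ref{eq:lep})\\
Masses, widths, hadronic radiation & $D$ & Euclidean two-point functions\\
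$\tau$--hadron photon exchange & $N$ & Euclidean three-point function\\
Region above $s_1$ & $v_n$, $\Delta_>$ & \ee\ data, perturbative QCD\\
Isoscalar and mixed terms & $a_\mu^{(0)}$ & lattice QCD or \ee\ data\\\hline
\end{tabular}
\caption{\it Ingredients of Eq.~(\ref{eq:result}).}
\label{tab:summary}
\end{table}

\section{Discussion}

\subsection{\it Comparison to Other Treatments}

In Ref.~\cite{dehz} the correction is a product of factors for phase space,
long-distance radiation and the pion form factors. These are computed in a model,
and only kinematic effects are included for four pions. The recent exclusive
analyses~\cite{cchh,chv,dmz,blr} improve the individual factors.
Equation~(\ref{eq:result}) covers all channels at once and contains no resonance
parameter.

The division into three classes and the treatment of the first two are those of
Refs.~\cite{bruno18,bruno26,dicarlo}. The new elements are the dispersion
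relation~(\ref{eq:disp}), its use with the Euclidean integral~(\ref{eq:N}), and the
identity~(\ref{eq:DeltaE}). They replace the spectral reconstruction of the third
class by a direct integration with a known kernel. There is no smearing width to
extrapolate and no regulator of an inversion to remove.

This does not contradict the difficulty found in those references. The value of
$v_{\rm NF}$ at a given $s$, or its integral with a sharp cut, still requires
reconstruction. The muon kernel is special because it is a superposition of
spacelike poles.

\subsection{\it Numerical Aspects}

The only new lattice input is the three-point function $C$, computed without
photons or leptons. Near $Q^2=0$ the kernel grows like $e^{\kappa d}$ with $\kappa$ up
to 444~MeV, which amplifies statistical noise at large separations. The same type
of growth occurs in lattice amplitudes with an on-shell photon of that
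energy~\cite{jj}. We have not studied the noise or the finite-volume effects. The
required relative precision is modest, because one unit of $\alpha/\pi$ in the
isovector integral is only about $1.3~10^{-10}$.

\subsection{\it Consequences for the Running of $\alpha$}

Equation~(\ref{eq:key}) applies to the running coupling without any further
integration. The contribution of $\Delta v$ to $\Delta\alpha_{\rm had}(-Q^2)$ is
$\pi\alpha\,Q^2F[-m^2/2,0,-Q^2]$. The $\tau$ data can therefore be corrected in the
same way for the spacelike input to $\alpha(M_Z^2)$.

\section{Conclusions}

We have derived the relation between the $\tau$ and \ee\ vacuum polarization
integrals to first order in isospin breaking. The main results are:
\begin{itemize}
\item photon exchange between the $\tau$ and the hadrons obeys a twice-subtracted
dispersion relation in the inclusive mass, with only the physical cut;
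\item its contribution to $\ahad$, and to the window observables, is an
exponentially convergent Euclidean integral with an explicit kernel;
\item the corrections due to virtual photons can thus be computed without a
hadronic model or an inverse problem, apart from a small high-energy term in the
domain of perturbative QCD.
\end{itemize}
The size of the correction remains to be computed. A lattice evaluation of $D$ and
$N$ would replace the model estimate that dominates the error of the $\tau$-based
value, and would show whether isospin breaking can account for its difference from
the \ee\ results.

\begin{thebibliography}{99}
\bibitem{exp} D.~P.~Aguillard {\it et al.} (Muon $g-2$), Phys. Rev. Lett. 135 (2025) 101802.
\bibitem{adh} R.~Alemany, M.~Davier and A.~H\"ocker, Eur. Phys. J. C2 (1998) 123.
\bibitem{dehz} M.~Davier, S.~Eidelman, A.~H\"ocker and Z.~Zhang, hep-ph/0208177.
\bibitem{cen} V.~Cirigliano, G.~Ecker and H.~Neufeld, JHEP 08 (2002) 002.
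\bibitem{wp} R.~Aliberti {\it et al.}, arXiv:2505.21476.
\bibitem{cchh} G.~Colangelo, M.~Cottini, M.~Hoferichter and S.~Holz, arXiv:2510.26871;
JHEP 02 (2026) 181.
\bibitem{chv} V.~Cirigliano, M.~Hoferichter and N.~Valori, arXiv:2602.11253.
\bibitem{dmz} M.~Davier, B.~Malaescu and Z.~Zhang, arXiv:2504.13789.
\bibitem{blr} A.~Bashir, G.~L\'opez-Castro and K.~Raya, arXiv:2610.28506.
\bibitem{bruno18} M.~Bruno, T.~Izubuchi, C.~Lehner and A.~Meyer, arXiv:1811.00508.
\bibitem{bruno26} M.~Bruno, T.~Izubuchi, C.~Lehner, A.~S.~Meyer, J.~Parrino and X.~Tuo,
arXiv:2607.00564.
\bibitem{dicarlo} M.~Di Carlo {\it et al.}, arXiv:2603.29016.
\bibitem{hlt} M.~Hansen, A.~Lupo and N.~Tantalo, Phys. Rev. D99 (2019) 094508.
\bibitem{ggt} M.~Gell-Mann, M.~L.~Goldberger and W.~E.~Thirring, Phys. Rev. 95 (1954) 1612.
\bibitem{jj} X.~Ji and C.~Jung, Phys. Rev. Lett. 86 (2001) 208.
\bibitem{hashimoto} S.~Hashimoto, Prog. Theor. Exp. Phys. 2017 (2017) 053B03.
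\bibitem{lpr} B.~E.~Lautrup, A.~Peterman and E.~de Rafael, Phys. Rep. 3 (1972) 193.
\bibitem{blum} T.~Blum, Phys. Rev. Lett. 91 (2003) 052001.
\bibitem{sirlin} A.~Sirlin, Nucl. Phys. B196 (1982) 83.
\bibitem{carrasco} N.~Carrasco {\it et al.}, Phys. Rev. D91 (2015) 074506.
\bibitem{rs} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics II}
(Academic Press, 1975), Section IX.3.
\bibitem{bm} D.~Bernecker and H.~B.~Meyer, Eur. Phys. J. A47 (2011) 148.
\bibitem{rbc} T.~Blum {\it et al.} (RBC and UKQCD), Phys. Rev. Lett. 121 (2018) 022003.
\bibitem{blpw} M.~Bruno, C.~Lehner, J.~Parrino and H.-Y.~Wang, arXiv:2611.41322.
\bibitem{ms} W.~J.~Marciano and A.~Sirlin, Phys. Rev. Lett. 61 (1988) 1815.
\end{thebibliography}

\end{document}
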